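\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\mv}{\mathfrak M_v}
\newcommand{\mw}{\mathfrak M_w}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\bR}{\mathbf R}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\baselineskip=16pt

\title[A direct proof of strange duality]{A direct proof of strange duality over elliptic Noether-Lefschetz divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marian and Oprea proved strange duality for all $K3$ surfaces in an elliptic Noether-Lefschetz divisor. We deduce their theorem from two short exact sequences on the Weierstrass model. The argument needs no derived equivalence, no analysis of reducible fibers, and no birational geometry of symplectic manifolds.
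\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a complex projective $K3$ surface, and let $\mv$, $\mw$ be moduli spaces of stable sheaves on $X$ whose Mukai vectors satisfy
$$\int_X v\cup w=0.$$
As $(E,F)$ varies in $\mv\times\mw$, the determinant of the cohomology of $E\otimes F$ gives line bundles
$$\Theta_w\to\mv,\qquad \Theta_v\to\mw.$$
When $H^2(E\otimes F)$ always vanishes, it also gives a section $\theta$ of $\Theta_w\boxtimes\Theta_v$, whose zeros are the pairs with $H^0(E\otimes F)\neq0$. Le Potier's strange duality conjecture predicts that the resulting map
$$\mathsf D:H^0(\mv,\Theta_w)^\vee\to H^0(\mw,\Theta_v)$$
is bijective.

For sheaves of fiber degree one, and under a bound on the dimensions, Marian and Oprea proved this on elliptic $K3$ surfaces of Picard rank two in \cite{generic}. In \cite{MO} they proved it on every surface of the Noether-Lefschetz divisor $\mathcal P_1$. They use a Fourier-Mukai equivalence, following Bridgeland \cite{Br}, to identify both moduli spaces with Hilbert schemes of points outside codimension two. This requires a study of the transform along reducible fibers, and an extension theorem for birational maps of holomorphic symplectic manifolds. Makarova \cite{Ma} carried the same method to other fiber degrees and other elliptic surfaces. Chen \cite{Ch} studied the duality on elliptic $K3$ surfaces by wall-crossing.

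We give a simpler proof of the theorem of \cite{MO}, stated as Theorem \ref{main} in Section \ref{duality}. It is enough to show that the sections $\theta(-,F)$ span $H^0(\mv,\Theta_w)$, and this can be tested after pullback by \emph{any} dominant morphism $U\to\mv$. We need neither invert the morphism nor know which divisors its image misses. We may therefore take for $U$ a space of configurations of distinct points on the Weierstrass model of $X$, where all fibers are irreducible. Over $U$, suitable sections $\theta(-,F)$ become the standard basis of an exterior power.

Section \ref{surfaces} describes the surfaces in $\mathcal P_1$. Section \ref{duality} lists the general facts about moduli spaces that we use, and derives the theorem from the existence of two families of vector bundles. These are constructed in Section \ref{bundles}.

\section{The surfaces in $\mathcal P_1$}\label{surfaces}

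Fix $\ell\geq2$. The divisor $\mathcal P_1$ consists of the $K3$ surfaces $(X,H)$, with $H$ nef and $H^2=2\ell$, which carry a divisor class $f$ such that
\begin{equation}\label{isotropic}
f^2=0,\qquad f\cdot H=1.
\end{equation}
The following description is contained in \cite[Lemma 1]{MO}. We include a proof which avoids the classification of singular fibers.

\begin{lemma}\label{fibration}
The class $f$ is unique. It is the fiber class of an elliptic fibration $X\to\PP$ with a section $\sigma$ for which $H=\sigma+(\ell+1)f$.
\end{lemma}

\begin{proof}
We use repeatedly that $H^\perp$ is negative definite, by the Hodge index theorem. If $f'$ also satisfies \eqref{isotropic}, then
$$4\ell\,(f\cdot f')=H^2\,(f+f')^2\leq\big(H\cdot(f+f')\big)^2=4,$$
so $f\cdot f'\leq0$. The class $f-f'\in H^\perp$ then has nonnegative square, and is zero.

Riemann-Roch gives $h^0(\cO(f))\geq2$. The moving part of $|f|$ has positive $H$-degree, so any fixed component $\Gamma$ has $H\cdot\Gamma=0$ and $\Gamma^2=-2$. The class $f+(f\cdot\Gamma)\Gamma$ satisfies \eqref{isotropic}, so $f\cdot\Gamma=0$ by uniqueness. Thus $f$ is nef. A primitive nef class of square zero is the fiber class of an elliptic fibration \cite[Chapter 2]{Hu}.

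The class $\Sigma=H-(\ell+1)f$ has $\Sigma^2=-2$ and $\Sigma\cdot f=1$, so it is effective. Write $\Sigma=\sigma+R$, with $\sigma$ a section and $R$ effective and supported on fibers. Expanding $(\Sigma-R)^2=-2$ gives $R^2=2H\cdot R$. Since $R^2\leq0\leq H\cdot R$, both numbers vanish, and $R=0$.
\end{proof}

Contracting the fiber components disjoint from $\sigma$ gives the Weierstrass model
$$X\longrightarrow Y\stackrel{\pi}{\longrightarrow}\PP,$$
see \cite[Chapter 11]{Hu}, \cite{Mi}. The surface $Y$ is normal with rational double points, and the fibers of $\pi$ are integral plane cubics. The contraction is an isomorphism over the complement $Y^\circ\supset\sigma$ of the finitely many singular points of the fibers. We have $\omega_\pi=\pi^\star\cO(2)$ and
\begin{equation}\label{images}
R^1\pi_\star\cO=\cO(-2),\qquad \bR\pi_\star\cO(\sigma)=\cO,\qquad \bR\pi_\star\cO(-\sigma)=\cO(-2)[-1].
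\end{equation}
The sheaves we construct on $Y$ will be locally free near $Y\setminus Y^\circ$. Pullback to $X$ preserves their exact sequences and, as the singularities are rational, their cohomology. The same holds in families. We use one symbol for such a sheaf and its pullback.

On a fiber $C$ of $\pi$, a torsion-free sheaf of rank one with $\chi>0$ cannot embed in $\omega_C=\cO_C$, so it has no $H^1$. Hence a line bundle on $C$ has no $H^1$ if its degree is at least $1$, and is globally generated if its degree is at least $2$.

\section{Strange duality from theta sections}\label{duality}

Let $(X,H)\in\mathcal P_1$, and take orthogonal Mukai vectors
$$v=r+H+a\,[\mathrm{pt}],\qquad w=s+H+b\,[\mathrm{pt}],\qquad r,s\geq3,$$
subject to
\begin{equation}\label{bound}
\langle v,v\rangle+\langle w,w\rangle\geq2(r+s)^2.
\end{equation}
Orthogonality means $2\ell=-rb-sa$. Put
$$d_v=\tfrac12\langle v,v\rangle+1=\ell+1-ra,\qquad d_w=\tfrac12\langle w,w\rangle+1=\ell+1-sb.$$
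As in \cite{MO}, stability refers to a suitable polarization. We use three standard facts, which apply equally to $w$.
\begin{itemize}
\item[(a)] Since $H\cdot f=1$, a torsion-free sheaf with Mukai vector $v$ is semistable if and only if it is stable, if and only if its restriction to a general fiber is stable \cite[Chapter 6]{Fr}, \cite[Section 7.1]{Br}.
\item[(b)] If nonempty, the projective scheme $\mv$ is smooth of dimension $2d_v$ \cite{Mu} and irreducible \cite[Theorem 4.1]{KLS}. Both statements hold on any $K3$ surface when all semistable sheaves are stable. There is a universal sheaf because $H\cdot f=1$ \cite[Section 4.6]{HL}.
\item[(c)] Let $P$ be a complex represented locally by a square matrix $P^0\to P^1$. The determinants of these matrices define a section of $(\det P)^{-1}$ \cite{KM}. The line bundle and the section commute with pullback, and are unchanged when $P$ is replaced by its transpose $P^\vee[-1]$.
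\end{itemize}
By definition, $\theta$ is the section (c) for the complex on $\mv\times\mw$ that computes $H^\star(E\otimes F)$. We write $\theta_F\in H^0(\mv,\Theta_w)$ for its restriction to $\mv\times\{F\}$, which is defined up to a nonzero scalar.

\begin{theorem}[Marian-Oprea]\label{main}
For every $(X,H)\in\mathcal P_1$ and all $v,w$ as above, $\mathsf D$ is an isomorphism.
\end{theorem}

As in \cite{MO}, we compare with the line bundle
$$L=\cO\big((r+s)\sigma+(r+s-a-b)f\big).$$
The left side of \eqref{bound} equals $-2(r+s)(a+b)$, so the inequality says that $L\cdot\sigma\geq0$. Thus $L$ is big and nef, its higher cohomology vanishes, and
$$h^0(L)=2-(r+s)(a+b)=d_v+d_w.$$

Suppose $d=d_v\geq0$. Let $U$ be the smooth irreducible variety, of dimension $2d$, of sets $Z\subset Y^\circ$ of $d$ distinct points with at most two on each fiber. Let $\mathcal Z\subset U\times Y$ be the universal set and $p$ the projection to $U$. Pullbacks along projections are omitted from the notation. Set
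$$L^{[d]}=\det p_\star(\cO_{\mathcal Z}\otimes L).$$
Ordering the points gives an \'etale $S_d$-cover of $U$, on which $L^{[d]}$ becomes $L^{\boxtimes d}$ twisted by the sign character. This cover is an open subset of the normal variety $Y^d$, with complement of codimension at least two. Sections extend across the complement, so
\begin{equation}\label{hartogs}
H^0(U,L^{[d]})=\Lambda^dH^0(L),\qquad H^0(U,\cO)=\mathbb C.
\end{equation}

The next statement is proved in Section \ref{bundles}.

\begin{proposition}\label{families}
Let $W\subset Y$ be a finite set of points on distinct smooth fibers.
\begin{itemize}
\item[(i)] There is a vector bundle $\mathcal E$ on $U\times X$, independent of $W$, whose restrictions $E_Z$, $Z\in U$, belong to $\mv$ and are pairwise nonisomorphic.
\item[(ii)] There is a vector bundle $F_W$ on $X$, stable on a general fiber, with Mukai vector $w+(|W|-d_w)f$.
\item[(iii)] Over $U_W=\{Z\in U:Z\cap W=\emptyset\}$, these bundles satisfy
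$$\bR p_\star(\mathcal E\otimes F_W)^\vee[-1]\cong\bR p_\star(I_{\mathcal Z}\otimes I_W\otimes L).$$
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Since $d_v+d_w>0$, we may assume $d=d_v\geq0$. By (i), the family $\mathcal E$ defines an injective morphism $\phi:U\to\mv$. It is dominant by (b). Hence
$$\phi^\star:H^0(\mv,\Theta_w)\hookrightarrow H^0(U,\phi^\star\Theta_w).$$
By (iii) and the ideal sequence of $\mathcal Z$, there is an exact triangle on $U_W$
\begin{equation}\label{triangle}
\bR p_\star(\mathcal E\otimes F_W)^\vee[-1]\longrightarrow\bR\Gamma(I_W\otimes L)\otimes\cO\stackrel{\mathrm{ev}}{\longrightarrow}p_\star(\cO_{\mathcal Z}\otimes L).
\end{equation}
Taking determinants gives
\begin{equation}\label{det}
\det\bR p_\star(\mathcal E\otimes F_W)^{-1}\cong L^{[d]}.
\end{equation}
This isomorphism extends to $U$, since $U\setminus U_W$ has codimension at least two.

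Assume first that $d_w\geq0$, and let $n=d_v+d_w$. Choose general points $x_1,\ldots,x_n\in Y$, and a basis $t_1,\ldots,t_n$ of $H^0(L)$ such that $t_i(x_j)\neq0$ exactly when $i=j$. For a subset $J\subset\{1,\ldots,n\}$ of size $d$, take
$$W=\{x_j:j\notin J\}.$$
Then $F_W\in\mw$ by (ii) and (a). So \eqref{det} identifies $\phi^\star\Theta_w$ with $L^{[d]}$, and by \eqref{hartogs} the identification is independent of $J$ up to a scalar. The sheaf $I_W\otimes L$ has no higher cohomology, and the $t_j$ with $j\in J$ form a basis of its sections. Thus $\mathrm{ev}$ is a map between vector bundles of rank $d$. By (c) and \eqref{triangle}, up to a nonzero scalar,
$$\phi^\star\theta_{F_W}=\det(\mathrm{ev})=\bigwedge_{j\in J}t_j\ \in\ \Lambda^dH^0(L).$$
As $J$ varies, these form a basis of $H^0(U,\phi^\star\Theta_w)$. Since $\phi^\star$ is injective, the $\theta_{F_W}$ form a basis of $H^0(\mv,\Theta_w)$.

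The transpose of $\mathsf D$ sends evaluation at $F$ to $\theta_F$, so it is surjective. Exchanging $v$ and $w$ shows that $\mathsf D$ is surjective too. Hence $\mathsf D$ is an isomorphism.

If $d_w<0$, then $\mw$ is empty, and we must show that $\Theta_w$ has no sections. For a general point $x$, the class $(1-d_w)[F_\emptyset]+d_w[F_{\{x\}}]$ has Mukai vector $w$. So \eqref{det} again gives $\phi^\star\Theta_w\cong L^{[d]}$. Now $d>h^0(L)$, and $\Lambda^dH^0(L)=0$.
\end{proof}

\section{The two families of bundles}\label{bundles}

We now prove Proposition \ref{families}. On $Y$, set
\begin{align*}
M_Z&=I_Z\big((r+1)\sigma+(r+3-a)f\big),\\
N&=I_W\big((s-1)\sigma+(s-3-b)f\big),
\end{align*}
so that $M_Z\otimes N=I_Z\otimes I_W\otimes L$. We take a kernel from the first sheaf and an extension of the second. Mukai vectors will be computed from \eqref{images} and the formula
\begin{equation}\label{rr}
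\chi\big(I_Z(k\sigma+mf)\big)=2+k(m-k)-|Z|.
\end{equation}

\subsection{The kernel}
Let $\mathcal M$ be the family of the sheaves $M_Z$ on $U\times Y$. It is flat over $U$, and each $M_Z$ is torsion-free, hence flat over $\PP$. So $\mathcal M$ is flat over $U\times\PP$. For a fiber $C$, with $o=\sigma\cap C$ and $\zeta=Z\cap C$, there is an exact sequence
\begin{equation}\label{restriction}
0\to\cO_\zeta\to M_Z|_C\to\cO_C\big((r+1)o-\zeta\big)\to0.
\end{equation}
The line bundle on the right has degree at least $r-1\geq2$. Therefore $M_Z|_C$ is globally generated, with $h^0=r+1$ and $h^1=0$. By cohomology and base change, $\mathcal A=\pi_\star\mathcal M$ is a vector bundle of rank $r+1$ on $U\times\PP$, and evaluation gives
\begin{equation}\label{kernel}
0\to\mathcal K\to\pi^\star\mathcal A\to\mathcal M\to0,\qquad \bR\pi_\star\mathcal M=\mathcal A.
\end{equation}
Locally $\mathcal M$ has a free resolution of length at most one, so $\mathcal K$ is a vector bundle of rank $r$. Define
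$$\mathcal E=\mathcal K^\vee(-\sigma).$$
Fix $Z\in U$, and write $K$ and $A$ for the restrictions of $\mathcal K$ and $\mathcal A$. By flatness, on each fiber we have
\begin{equation}\label{kernelC}
0\to K|_C\to H^0(M_Z|_C)\otimes\cO_C\to M_Z|_C\to0.
\end{equation}
Thus $H^0(K|_C)=0$, and the inclusion in \eqref{kernelC} is an isomorphism on $H^1$.

\smallskip
\emph{Injectivity.} By Serre duality, the dual of this inclusion is an isomorphism on $H^0$, so it is the evaluation map of $K^\vee|_C$. Hence $K$ determines $M_Z|_C$, whose torsion is supported exactly on $Z\cap C$. So $E_Z$ determines $Z$.

\smallskip
\emph{Stability.} Let $C$ be smooth and disjoint from $Z$. The bundle $K^\vee|_C$ has slope $1+1/r$, is globally generated, and has no $H^1$. A quotient bundle $Q$ of rank $0<k<r$ inherits the last two properties. It is nontrivial because $H^1(\cO_C)\neq0$, so
$$\deg Q=h^0(Q)\geq k+1.$$
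Its slope exceeds $1+1/r$, and therefore $E_Z|_C$ is stable.

\smallskip
\emph{Mukai vector.} We have $\deg A=\chi(M_Z)-(r+1)=(r+3-a)-(ra+d)$. Hence
\begin{align*}
c_1(E_Z)&=\sigma+(ra+d)f=H,\\
\chi(E_Z)&=\chi(K(\sigma))=\chi(M_Z)-\chi(M_Z(\sigma))=r+a.
\end{align*}
So $E_Z$ has Mukai vector $v$. With (a), this proves (i).

\subsection{The extension}
Since $s-2\geq1$, the analogue of \eqref{restriction} for $N$ shows that $R^1\pi_\star N=0$, and that $B=\pi_\star N\otimes\cO(2)$ is a vector bundle of rank $s-1$. Relative duality gives
$$\mathrm{Ext}^1(N,\pi^\star B)=\mathrm{Hom}(\pi_\star N,R^1\pi_\star\pi^\star B)=\mathrm{End}(\pi_\star N),$$
where an extension corresponds to its connecting homomorphism. The identity therefore defines an extension
\begin{equation}\label{extension}
0\to\pi^\star B\to G\to N\to0,\qquad \bR\pi_\star G=B.
\end{equation}
The three sheaves are flat over $\PP$. By base change, on each fiber $C$ all sections of $G|_C$ lie in the subsheaf $\pi^\star B|_C=\cO_C^{\,s-1}$. In particular $G|_C$ has no torsion. The fibers through $W$ are smooth, so $G$ is locally free along $W$, and hence everywhere. Define
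$$F_W=G^\vee(\sigma).$$

\smallskip
\emph{Stability.} Let $C$ be smooth and disjoint from $W$. The bundle $G|_C$ has slope $1-1/s$, and its nonzero sections vanish nowhere. A subbundle of rank $0<k<s$ and degree at least $k$ would have $k$ independent sections. These would trivialize it, contradicting its positive degree. So every such subbundle of rank $k$ has slope at most $1-1/k<1-1/s$, and $F_W|_C$ is stable.

\smallskip
\emph{Mukai vector.} We have $\deg B=\chi(N)+(s-1)=-(s-3-b)-(sb+|W|)$. Hence
\begin{align*}
c_1(F_W)&=\sigma+(sb+|W|)f=H+(|W|-d_w)f,\\
\chi(F_W)&=\chi(G(-\sigma))=\chi(N(-\sigma))-\chi(N)=s+b.
\end{align*}
This proves (ii).

\subsection{The tensor product}
On $U_W\times Y$, tensor \eqref{kernel} with $G$, and \eqref{extension} with $\mathcal M$:
\begin{gather*}
0\to\mathcal K\otimes G\to\pi^\star\mathcal A\otimes G\stackrel{\alpha}{\longrightarrow}\mathcal M\otimes G\to0,\\
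0\to\mathcal M\otimes\pi^\star B\stackrel{\beta}{\longrightarrow}\mathcal M\otimes G\to\mathcal M\otimes N\to0.
\end{gather*}
The second sequence is exact because, at each point, $\mathcal M$ or $N$ is locally free. By the projection formula, the sources of $\alpha$ and $\beta$ both have derived direct image $\mathcal A\otimes B$. Under these identifications, both $\bR\pi_\star\alpha$ and $\bR\pi_\star\beta$ are the multiplication of sections
$$\pi_\star\mathcal M\otimes\pi_\star G\longrightarrow\bR\pi_\star(\mathcal M\otimes G).$$
Their cones therefore agree:
$$\bR\pi_\star(\mathcal K\otimes G)[1]\cong\bR\pi_\star(\mathcal M\otimes N).$$
Now push forward to $U_W$. Since $\mathcal K\otimes G=(\mathcal E\otimes F_W)^\vee$, relative Serre duality gives
$$\bR p_\star(\mathcal E\otimes F_W)^\vee[-1]\cong\bR p_\star(\mathcal K\otimes G)[1]\cong\bR p_\star(I_{\mathcal Z}\otimes I_W\otimes L).$$
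This is (iii), and Proposition \ref{families} is proved.\qed

\begin{remark}
The bound \eqref{bound} served only to ensure that $L$ has sections and no higher cohomology. This remains true when $L\cdot\sigma=-1$, since $L(-\sigma)$ is then big and nef, and $L|_\sigma$ has no cohomology. The right side of \eqref{bound} can thus be lowered to $2(r+s)(r+s-1)$.
\end{remark}

\section{Acknowledgements}

The line bundle $L$ and the comparison with $I_Z\otimes I_W\otimes L$ are due to Marian and Oprea \cite{generic, MO}. So is the rank one duality between exterior powers of $H^0(L)$ \cite{tour}, which underlies the basis in Section \ref{duality}. The parametrization of $\mv$ by points of the surface goes back to Friedman (see \cite{Fr}), O'Grady \cite{OG} and Bridgeland \cite{Br}. The sequences \eqref{kernel} and \eqref{extension} are relative versions of the classical kernel bundle and of Atiyah's extension \cite{At}, and can be viewed as Fourier-Mukai transforms written out by hand. Relative extensions on elliptic fibrations appear in \cite{FMW} and, following a suggestion of Pantev, in \cite{Ma}.

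\end{document}
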